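\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On subtensors of high partition rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Karam showed that, over any field, high partition rank is
witnessed by a subtensor of polynomial size. We give a short proof of
their theorem from one explicit matrix, Cramer's rule and the product
rule, and obtain smaller bounds than theirs. If all subtensors with
sides $(r+1)^{d-1}$ of an order-$d$ tensor have partition rank at most
$r$, then the tensor has partition rank less than $(r+2)^{d-1}$ when the
field is infinite. Finite fields cost at most a further factor
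$1+(d-2)\log_2(r+1)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Let $K$ be a field. A matrix over $K$ has rank at most $r$ as soon as
all of its $(r+1)\times(r+1)$ submatrices do. This paper concerns the
counterpart of that fact for the partition rank of tensors.

Write $[n]:=\{1,\ldots,n\}$. We view a tensor
$T\in K^{n_1}\otimes\cdots\otimes K^{n_d}$ as a function
$T(x_1,\ldots,x_d)$ of indices $x_j\in[n_j]$, and for $I\subseteq[d]$
we put $x_I:=(x_j)_{j\in I}$. Naslund's {\em partition rank} $\pr(T)$
\cite{Nas} is the least number of $K$-valued products
\begin{equation}\label{eq:Product}
A(x_I)\,B(x_{[d]\setminus I}),\qquad \emptyset\neq I\subseteq[d-1],
\end{equation}
that add up to $T$, where each product has its own set $I$. Requiring
$d\notin I$ only decides which of the two factors is called $B$. Given
sets $X_j\subseteq[n_j]$, the {\em subtensor} $T[X_1,\ldots,X_d]$ is the
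restriction of $T$ to $X_1\times\cdots\times X_d$.

Throughout, $d\ge2$ and $r\ge1$ are integers, and
\[
m:=(r+1)^{d-1},\qquad N:=(r+2)^{d-1}-2^{d-1}.
\]
We let $e$ be the least positive integer with $|K|^e>(r+1)^{d-2}$. In
particular, $e=1$ if $K$ is infinite.

\begin{thm}\label{thm:Main}
Let $T$ be an order-$d$ tensor over an arbitrary field $K$. If all
$m\times\cdots\times m$ subtensors of $T$ have partition rank at most
$r$, then $\pr(T)\le eN$.
\end{thm}

Draisma and Karam \cite[Theorem 1.1]{DK} proved this with $m$ and $eN$
replaced by quantities $F_d(r)\le(2^{d+3}r)^{2d}$ and
$G_d(r)\le(2^{d+3}r)^{2d^2}$ that do not depend on $K$. Since $|K|\ge2$,
we have both $e\le1+(d-2)\log_2(r+1)$ and $e\le(r+1)^{d-2}$. Hence
Theorem~\ref{thm:Main} gives their theorem in full, with
\[
F_d(r)=(r+1)^{d-1}\qquad\text{and}\qquad G_d(r)=(r+2)^{2d-3}.
\]
For $d=2$ we have $m=r+1$ and $eN=r$, which is exactly the statement for
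matrices.

The idea of the proof can already be seen for a matrix $A$. Let
$u_0,\ldots,u_r$ be row vectors of variables, and suppose that
$u_0A=\sum_{i=1}^rc_i\,u_iA$ for some rational functions $c_i$.
Differentiating with respect to the $x$-th coordinate of $u_0$ gives
\[
A(x,y)=\sum_{i=1}^r\frac{\partial c_i}{\partial u_{0,x}}\cdot(u_iA)(y).
\]
So a single linear dependence yields a decomposition of all of $A$.

For a tensor, we take $r+1$ vectors of variables in each of the first
$d-1$ directions and contract $T$ with them in all possible ways. Let
$K[u]$ be the polynomial ring in the variables $u_{j,i,x}$, where
$j\in[d-1]$, $0\le i\le r$ and $x\in[n_j]$. Define the $m\times n_d$
matrix $M_T$, with rows indexed by $p\in\{0,\ldots,r\}^{d-1}$ and
columns indexed by $x_d\in[n_d]$, by
\begin{equation}\label{eq:Matrix}
M_T(p,x_d):=\sum_{x_1,\ldots,x_{d-1}}T(x_1,\ldots,x_d)
\prod_{j=1}^{d-1}u_{j,p_j,x_j}.
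\end{equation}
Its rank is taken over the fraction field $K(u)$. We will see that the
hypothesis of Theorem~\ref{thm:Main} makes the rows of $M_T$ linearly
dependent, provided that all $n_j\ge m$. The matrix argument above then
carries over and gives the following.

\begin{thm}\label{thm:Dependence}
Let $T$ be an order-$d$ tensor over an arbitrary field $K$. If
$\rank M_T<m$, then $\pr(T)\le eN$.
\end{thm}

The condition $\rank M_T<m$ is Zariski-closed and unaffected by field
extensions. As a by-product we recover, with explicit constants, a
theorem of Bik, Draisma, Lampert and Ziegler \cite{BDLZ}.

\begin{cor}\label{cor:Border}
Let $T$ be an order-$d$ tensor over $K$. If, over an algebraic closure
$\overline K$, it lies in the Zariski closure of the set of tensors of
partition rank at most $r$, then its partition rank over $K$ is at most
$eN$.
\end{cor}

\subsection{Relations to the literature}

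The qualitative form of Theorem~\ref{thm:Main} is due to Karam
\cite{Kar}, and the first polynomial bounds to Draisma and Karam
\cite{DK}. From \cite{DK} we keep the plan of finding an equation for
tensors of low partition rank and turning it into a decomposition. There,
a non-explicit equation over $\mathbb C$ is found by estimating the
dimensions of two spaces of polynomials. It is made multilinear by means
of torus weights and a Lie algebra action, and transferred to $K$ through
$\mathbb Z$. One then descends along a chain of auxiliary polynomials and
their orbits under permutations of the indices. None of these steps is
needed here. The equation is a determinant that vanishes for an evident
reason over every field, and the decomposition is the single formula
\eqref{eq:Decomposition}.

Bik, Draisma and Eggermont \cite{BDE} showed that a nontrivial closed
condition preserved by linear maps forces bounded partition rank. This is
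made quantitative in \cite{BDLZ}, using polynomial functors and equations
found by counting dimensions. The orders of magnitude $r^{d-1}$ for
infinite fields and $r^{d-1}\log r$ for finite fields appear there, in
the setting of Corollary~\ref{cor:Border}. That paper also records the
well-known fact, reproved below, that an extension of degree $e$ lowers
partition rank by a factor of at most $e$.

Producing partition rank decompositions by differentiating rational
identities from linear algebra is an idea that we take from the work of
Cohen and Moshkovitz \cite{CM} and of Moshkovitz and Zhu \cite{MZ} on
analytic rank. Using minors of flattenings as equations is classical. The
contribution of the present paper is the choice of the matrix $M_T$. Its
rank is deficient whenever the partition rank is at most $r$, whichever
sets $I$ occur, and one dependence among its rows suffices to decompose
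$T$.

Stronger bounds than ours are known in many cases, by longer arguments.
For $d=3$, sides of length $O(r^{3/2})$ are obtained in \cite{DK} from
invariant theory. Methawisal \cite{Met} recently obtained linear bounds
for slice rank over all fields, which covers $d=3$, and for partition
rank of every order over perfect fields. The latter proof selects
equations by an intersection-theoretic argument and then applies the
linear comparison between partition rank and geometric rank. We do not
recover these bounds. Our proof covers all orders and all fields, and it
uses none of the results cited in this subsection.

\subsection{Organisation of this paper}

Section~\ref{sec:Dependence} contains the proof of
Theorem~\ref{thm:Dependence}. Section~\ref{sec:Rank} bounds the rank of
$M_T$ and completes the proof of Theorem~\ref{thm:Main}.
Corollary~\ref{cor:Border} follows in Section~\ref{sec:Border}.

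\section{Proof of Theorem~\ref{thm:Dependence}}\label{sec:Dependence}

We first decompose $T$ using rational functions of $u$, and then assign
values to the variables.

\begin{proof}[Proof of Theorem~\ref{thm:Dependence}]
We may assume that $T\neq0$. Let $\Delta\in K[u]$ be a nonzero minor of
$M_T$ of the largest possible size. As $\rank M_T<m$, some row is not
used by $\Delta$. Permuting the labels $i$ of the variables $u_{j,i,x}$,
separately for each $j$, permutes the rows of $M_T$ transitively, so we
may assume that this is the row $\mathbf0=(0,\ldots,0)$. The rows used by
$\Delta$ form a basis of the row space. By Cramer's rule there are
therefore elements $c_p$ of the ring $R:=K[u][1/\Delta]$ such that
\begin{equation}\label{eq:Relation}
M_T(\mathbf0,x_d)=\sum_{p\neq\mathbf0}c_p\,M_T(p,x_d)
\qquad\text{for all }x_d\in[n_d].
\end{equation}

Given indices $x_1,\ldots,x_{d-1}$ and a set $I\subseteq[d-1]$, put
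$\partial_{x_I}:=\prod_{j\in I}\partial/\partial u_{j,0,x_j}$. These
formal derivatives map $R$ to itself, in any characteristic. Apply
$\partial_{x_{[d-1]}}$ to \eqref{eq:Relation}. Using \eqref{eq:Matrix} on
the left and the product rule on the right, we obtain
\begin{equation}\label{eq:Decomposition}
T(x_1,\ldots,x_d)=\sum_{I\sqcup J=[d-1]}\ \sum_{p\neq\mathbf0}\
\bigl(\partial_{x_I}c_p\bigr)\cdot\bigl(\partial_{x_J}M_T(p,x_d)\bigr).
\end{equation}
As functions of the indices, the first factor depends only on $x_I$ and
the second only on $x_{[d]\setminus I}$. The second factor is zero unless
$p_j=0$ for all $j\in J$, because $u_{j,0,x_j}$ occurs only in rows with
$p_j=0$. For each $I$ this leaves $(r+1)^{|I|}-1$ values of
$p\neq\mathbf0$, and in particular none for $I=\emptyset$. Thus
\eqref{eq:Decomposition} writes $T$ as a sum of
\begin{equation}\label{eq:Count}
\sum_{I\subseteq[d-1]}\bigl((r+1)^{|I|}-1\bigr)=(r+2)^{d-1}-2^{d-1}=N
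\end{equation}
products of the form \eqref{eq:Product} whose factors take values in $R$.

Let $L$ be an extension of $K$ of degree $e$; so $L=K$ if $K$ is
infinite. Each variable occurs in at most $(r+1)^{d-2}$ rows of $M_T$,
and to at most the first power. Hence $\Delta$ has degree at most
$(r+1)^{d-2}<|L|$ in each variable, and so it is nonzero at some point
with coordinates in $L$. Evaluation at that point is a $K$-algebra
homomorphism $R\to L$. It turns \eqref{eq:Decomposition} into a
decomposition $T=\sum_{s=1}^NA_sB_s$ with factors valued in $L$.

If $e=1$ we are done. Otherwise, choose a $K$-basis
$\omega_1,\ldots,\omega_e$ of $L$ and a $K$-linear map $\lambda:L\to K$
with $\lambda(1)=1$. Write $A_s=\sum_t\omega_tA_{s,t}$ with $A_{s,t}$
valued in $K$. Applying $\lambda$ entrywise gives
$T=\sum_{s,t}A_{s,t}\,\lambda(\omega_tB_s)$, a sum of $eN$ products of
the form \eqref{eq:Product} over $K$.
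\end{proof}

\section{A rank bound for $M_T$ and proof of Theorem~\ref{thm:Main}}
\label{sec:Rank}

\begin{lm}\label{lm:Rank}
If $\pr(T)\le r$, then $\rank M_T\le r(r+1)^{d-2}<m$.
\end{lm}

\begin{proof}
Since $M_T$ is linear in $T$, it is enough to show that
$\rank M_T\le(r+1)^{d-2}$ when $T$ is a single product
\eqref{eq:Product}. Put $J:=[d-1]\setminus I$, so that $|J|\le d-2$. The
sum \eqref{eq:Matrix} then splits into a sum over $x_I$ times a sum over
$x_J$:
\[
M_T(p,x_d)=\alpha(p_I)\,\beta(p_J,x_d)
\]
for some functions $\alpha,\beta$ valued in $K[u]$. So every row of $M_T$
is a multiple of one of the $(r+1)^{|J|}$ vectors
$\beta(p_J,\,\cdot\,)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If some $n_j$ is less than $m$, then cutting $T$ into slices in direction
$j$ gives $\pr(T)\le m-1$, which is at most $N$ by \eqref{eq:Count}. So
assume that all $n_j\ge m$. By Theorem~\ref{thm:Dependence}, it suffices
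to show that $\rank M_T<m$.

Suppose instead that $M_T$ has a nonzero $m\times m$ minor, with column
set $X_d\subseteq[n_d]$, and pick a monomial $\mu$ that occurs in it. For
each $j\in[d-1]$, every entry of $M_T$ is linear in the variables with
first index $j$, so $\mu$ has degree $m$ in those variables. We can
therefore choose a set $X_j\subseteq[n_j]$ of size $m$ that contains
every $x$ for which some $u_{j,i,x}$ divides $\mu$.

Now set $u_{j,i,x}=0$ whenever $x\notin X_j$. This does not change the
coefficient of $\mu$, and by \eqref{eq:Matrix} it turns the minor into
$\det M_{T'}$, where $T':=T[X_1,\ldots,X_d]$. Hence $\det M_{T'}\neq0$.
But $\pr(T')\le r$ by hypothesis, which contradicts Lemma~\ref{lm:Rank}.
\end{proof}

\begin{re}
The bound in Theorem~\ref{thm:Dependence} is close to optimal over
infinite fields. A diagonal tensor with sides $m-1$ and nonzero diagonal
entries has partition rank $m-1$ \cite{Nas}, and its matrix $M_T$ has
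only $m-1$ columns. For fixed $d$, the ratio $N/(m-1)$ tends to $1$ as
$r\to\infty$. So a smaller exponent in Theorem~\ref{thm:Main} requires
more information than $\rank M_T<m$.
\end{re}

\section{Deduction of the result on limits and field extensions}
\label{sec:Border}

\begin{proof}[Proof of Corollary~\ref{cor:Border}]
Expand the $m\times m$ minors of $M_T$, if there are any, in the
variables $u$. Their coefficients are given by fixed polynomials over
$\mathbb Z$ in the entries of the tensor. By Lemma~\ref{lm:Rank} over
$\overline K$, these polynomials vanish on all tensors of partition rank
at most $r$ over $\overline K$, and hence on the Zariski closure of that
set. So $\rank M_T<m$, and Theorem~\ref{thm:Dependence} applies over $K$.
\end{proof}

\end{document}
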